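\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\Spinc}{\ensuremath{\mathrm{Spin}^c}}
\newcommand{\SW}{\mathcal{SW}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\tX}{\widetilde X}
\newcommand{\tY}{\widetilde Y}
\DeclareMathOperator{\Pf}{Pf}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Seiberg-Witten Invariants, Pfaffians, and Twisted Circle Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Seiberg-Witten invariants of 4-manifolds with a circle action that is defined only up to reversing the circle. These include the oriented total spaces of circle bundles and Seifert fibrations over non-orientable 3-manifolds. When $b_+\geq1$ and there are no fixed points, the Seiberg-Witten polynomial is given by a Pfaffian read from a Heegaard diagram. The Pfaffian is a square root of the torsion of the orientation cover of the base, with twisted homology as its coefficient group. A singular Klein bottle has no effect if its multiplicity is odd, and makes the polynomial vanish if its multiplicity is even. When $b_+>1$ and there is a fixed point, all the invariants vanish.
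\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to compute the Seiberg-Witten invariants of 4-manifolds on which the circle acts only locally. When an oriented 4-manifold is Seifert fibered by circles, the fibers are the orbits of a circle action exactly when the base is orientable. We remove this hypothesis from the known formulas.

For a genuine action with $b_+>1$ the answer is known. Baldridge \cite{B1,B2} expressed the invariants of a fixed point free action as sums of invariants of the quotient 3-orbifold, and he showed in \cite{B3} that a fixed point forces them to vanish. Chen \cite{C} reduced the invariants of the orbifold to those of its underlying 3-manifold $Y$. Meng and Taubes \cite{MT} and Turaev \cite{Tu1} identified the latter with the torsion $\tau(Y)$, which lies in $\BZ[H_1(Y)]$ when $b_1(Y)>1$. For a fixed point free action with $b_+(X)>1$ and $b_1(Y)>1$, these results combine to give
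\begin{equation}\label{eq:known}
\SW_X\;\doteq\;\pi^*\tau(Y)\prod_i\,(1+t_i+\dots+t_i^{\alpha_i-1})\ \in\ \BZ[H_2(X)].
\end{equation}
Here $\pi:X\to Y$ is the orbit map, and $\pi^*$ takes a loop to the torus above it. The $t_i$ are the classes of the tori of singular orbits, and the $\alpha_i$ are their multiplicities. In a group ring, $a\doteq b$ means that $a=\pm gb$ for some group element $g$.

Let $X$ be a closed, connected, oriented, smooth 4-manifold. A \emph{twisted circle action} on $X$ is a connected double cover $p:\tX\to X$, with deck transformation $\iota$, together with an effective smooth circle action on $\tX$ such that
\[
\iota(\lambda x)=\bar\lambda\,\iota(x)\qquad(\lambda\in S^1,\ x\in\tX).
\]
A system of local circle actions that agree on overlaps up to $\lambda\mapsto\bar\lambda$ is either a genuine action or a twisted one. The orbit space of a twisted action is a non-orientable 3-manifold $Y$, and we again write $\pi:X\to Y$ for the orbit map. If there are no fixed points, the singular orbits lie over a link in $Y$. An orientation-preserving component of this link carries a \emph{singular torus}, and an orientation-reversing component carries a \emph{singular Klein bottle}.

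Call a \Spinc\ structure $\xi$ \emph{vertical} if $c_1(\xi)\in\pi^*H^2(Y;\BR)$. Our first theorem, an easy consequence of an identity in \cite{B2}, reduces the problem to these structures.

\begin{main}\label{A}
Let $X$ have a fixed point free twisted circle action, with $b_+(X)\geq1$.
\begin{enumerate}
\item If $\xi$ is not vertical, then $SW_X(\xi)=0$. When $b_+(X)=1$, this refers to the chamber of the unperturbed equations.
\item If $\xi$ is vertical, its moduli space has dimension zero, and $SW_X(\xi)$ does not depend on a chamber.
\end{enumerate}
\end{main}

So for every $b_+\geq1$ the invariants of the vertical structures form a polynomial $\SW_X\in\BZ[H_2(X)]$, well defined up to $\doteq$. To compute it we need a substitute for the torsion. The orientation cover $\tY$ has Heegaard splittings whose two handlebodies are exchanged by $\iota$. The equivariant intersection matrix of such a splitting is alternating, and in Section~\ref{sec:pf} we use its Pfaffian to define $\Delta(Y)\in\BZ[H^2(Y;\BZ)]$. The main theorem is the following.

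\begin{main}\label{B}
Let $X$ have a fixed point free twisted circle action, with $b_+(X)\geq1$ and orbit space $Y$. Let $t_i\in H_2(X)$ be the classes of the singular tori and $\alpha_i$ their multiplicities.
\begin{enumerate}
\item If every singular Klein bottle has odd multiplicity, then
\[
\SW_X\;\doteq\;\pi^*\Delta(Y)\prod_i\,(1+t_i+\dots+t_i^{\alpha_i-1}).
\]
\item If some singular Klein bottle has even multiplicity, then $\SW_X=0$.
\end{enumerate}
\end{main}

For circle bundles this is a Meng-Taubes theorem for non-orientable 3-manifolds. It differs from \eqref{eq:known} in that no summation over multiples of the Euler class takes place. When there are no singular Klein bottles it gives $\SW_X^2\doteq p_*\SW_{\tX}$. That relation does not in general determine $\SW_X$, because the group ring may have zero divisors, and the Pfaffian selects the correct root. The manifolds in Theorem~\ref{B} often have no circle action at all (Example~\ref{ex:hyp}).

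The last theorem extends \cite{B3}.

\begin{main}\label{C}
If $b_+(X)>1$ and $X$ has a twisted circle action with a fixed point, then $SW_X(\xi)=0$ for every $\xi$.
\end{main}

Together with the earlier results, these theorems cover every local circle action on a closed oriented 4-manifold with $b_+>1$.

We prove Theorem~\ref{B} first when $Y$ fibers in a twisted sense. Then $X$ is symplectic, and each holomorphic torus that contributes to its Gromov invariant lifts to two copies in $\tX$. In general we find a knot in $Y$ with infinitely many fibered Dehn fillings, and these fillings determine the invariant of the knot exterior. Singular Klein bottles are removed by surgeries on null-homologous tori.

Several of the ideas have precedents. Comparing two invariants through their Dehn filling formulas is the method of \cite{MT,Tu1}, and closing up an exterior with $E(1)$ comes from \cite{McT}. The count of tori follows the treatment of mapping tori in \cite{IP} and \cite[\S2.6]{H}. Our splittings are a variant of Rubinstein's one-sided splittings \cite{R}, and the algebra behind $\Delta$ is that of \cite{BE}. An earlier case in which an orientation-reversing involution makes an Alexander polynomial a square is the theorem of Hartley and Kawauchi on strongly positive amphicheiral knots \cite{HK}.

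\section{Pfaffians of non-orientable 3-manifolds}\label{sec:pf}

In this section we define $\Delta(Y)$, describe its behavior under Dehn filling, and construct the knot used in the proof of Theorem~\ref{B}. Throughout, $Y$ is a closed connected non-orientable 3-manifold with $b_2(Y)>0$. Its orientation cover is $\tY$, with deck transformation $\iota$.

\subsection{Definitions}

Let $\BZ^w$ be the orientation local system, whose chain complex is $C_*(\tY)/(1+\iota)$, and set
\[
H=H_1(Y;\BZ^w)\cong H^2(Y;\BZ).
\]
The natural map $\rho:H_1(\tY)\to H$ is onto and satisfies $\rho\iota_*=-\rho$. Over $\BR$ it is the projection to the $(-1)$-eigenspace of $\iota_*$. Since $\chi(Y)=0$, we have $b_1(Y)=b_2(Y)+1$ and $b_1(\tY)=2b_2(Y)+1\geq3$. An orientation-preserving knot has a class in $H$, defined up to sign.

Let $\widehat Y\to\tY$ be the cover with group $H$ defined by $\rho$. The involution lifts to a map $\hat\iota$ with $\hat\iota h=h^{-1}\hat\iota$ for $h\in H$. If $\gamma$ is a path from $y$ to $\iota y$, then $\hat\iota^2$ is the class of the loop $\gamma+\iota\gamma$, which is zero in $C_*(\tY)/(1+\iota)$. Hence each $h\hat\iota$ is an involution.

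\begin{df}
An \emph{odd splitting} of $Y$ is a Heegaard splitting of the form $\tY=U\cup_\Sigma\iota U$.
\end{df}

The involution reverses the orientation of $\tY$ and exchanges the sides of $\Sigma$. So it acts on $\Sigma$ freely and preserves its orientation, and the genus $g$ of $\Sigma$ is odd.

Suppose $\tY=U\cup\iota U$, where $U$ is any submanifold with $U\cap\iota U=\partial U$. Let $c\subset U$ be a properly embedded arc with $\partial c\cap\iota\partial c=\emptyset$. \emph{Tubing} along $c$ replaces $U$ by $(U\setminus\nu(c))\cup\nu(\iota c)$.

Odd splittings exist. Start with $U=\{f\le0\}$ for a generic function with $f\iota=-f$. Choose a handle decomposition of $U$ without 3-handles, and tube along the cocores of the 2-handles. The result is a union of handlebodies, and it is connected because $\tY$ is.

\subsection{The Pfaffian}

Fix an odd splitting and a complete system of oriented meridian disks $D_1,\dots,D_g$ for $U$. Let $x_j\in H$ be the class of the loop in $U$ dual to $D_j$. The $x_j$ generate $H$, so at least one has infinite order, and then $1-x_j$ is not a zero divisor in $\BZ[H]$. Choose lifts $a_i\subset\widehat\Sigma$ of the curves $\partial D_i$, and put
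\[
M_{ik}=\langle a_i,a_k\rangle,\qquad\text{where}\qquad
\langle a,b\rangle=\sum_{h\in H}(a\cdot h\hat\iota\, b)\,h .
\]
This pairing is $\BZ[H]$-bilinear. Applying the orientation-preserving involution $h\hat\iota$ of $\widehat\Sigma$ gives $b\cdot h\hat\iota a=-a\cdot h\hat\iota b$. So $M$ is alternating. Let $M_j$ be $M$ with row $j$ and column $j$ deleted. For $x_j$ of infinite order, define
\begin{equation}\label{eq:def}
\Delta(Y)=\frac{\Pf(M_j)}{1-x_j}.
\end{equation}

\begin{lem}\label{lem:pf}
\begin{enumerate}
\item $\Delta(Y)\in\BZ[H]$ and $\Delta(Y)^2\doteq\rho\,\tau(\tY)$.
\item Up to $\doteq$, $\Delta(Y)$ is independent of the disks, the lifts and $j$. It is unchanged by tubing along a boundary-parallel arc.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The splitting gives a handle decomposition of $\tY$, in which the 1-handles are dual to the $D_i$ and the 2-handles have cores $\iota D_k$. Up to conventions, $M$ is the boundary map from 2-chains to 1-chains. The standard formula for torsion in terms of a Heegaard splitting \cite[Ch.~II]{Tu2} therefore reads
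\[
\Pf(M_j)^2=\det M_j\doteq(1-x_j)^2\rho\,\tau(\tY).
\]
Here $\tau(\tY)$ is a polynomial because $b_1(\tY)>1$. The group ring $\BZ[H]/(1-x_j)$ has no nilpotents, so $1-x_j$ divides $\Pf(M_j)$.

(2) For suitable lifts, $H_2(\widehat U,\partial\widehat U)$ is generated by the $\widehat D_i$ with the single relation $\sum(1-x_i)\widehat D_i=0$. Over the total ring of fractions of $\BZ[H]$ it is free on $\{\widehat D_i\}_{i\neq j}$, and $M_j$ is the matrix of the form $\langle\partial\,\cdot,\partial\,\cdot\rangle$ in this basis. The Reidemeister torsion of $(U,\partial U)$ with respect to this basis is $1-x_j$, or its inverse, according to convention. By the invariance of torsion, the basis coming from other choices differs from this one by a matrix of determinant $u\doteq(1-x'_{j'})/(1-x_j)$. The Pfaffian is also multiplied by $u$.

Now tube along a boundary-parallel arc $c$. Choose $D_1,\dots,D_g$ to miss a bridge disk $D_{g+1}$ for $c$, and let $D_{g+2}$ be the cocore of the new handle $\nu(\iota c)$. These form a complete system for the new handlebody. The curve $\iota\partial D_{g+2}$ is a meridian of $c$. It meets $\partial D_{g+1}$ once and misses the other $\partial D_i$. So the last column of the new matrix has a single nonzero entry, of the form $\pm h$, in row $g+1$. The old entries and $x_j$ are unchanged, and expanding the Pfaffian along the last column gives $\pm h\Pf(M_j)$.
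\end{proof}

We will see in Corollary~\ref{cor:inv} that $\Delta(Y)$ is independent of the splitting. Until then, it denotes the Pfaffian of a chosen one.

\subsection{Dehn fillings}

Let $K\subset Y$ be an orientation-preserving knot, with lifts $K_1$ and $K_2=\iota K_1$. Let $E$ be its exterior, and put $H_E=H_1(E;\BZ^w)\cong H^2(E,\partial E)$.

\begin{lem}\label{lem:fill}
Suppose $H_1(\partial E)\to H_E$ is injective, and fix an odd splitting of $Y$. There is $\Delta_E\in\BZ[H_E]$ such that every Dehn filling $j:E\to Y'$, with core $K'$, has an odd splitting for which
\[
(1-[K'])\,\Delta(Y')\doteq j_*\Delta_E .
\]
For $Y'=Y$ this holds with the Pfaffian of the given splitting.
\end{lem}

\begin{proof}
Isotope $K$ into a neighborhood of the surface $\Sigma/\iota$, with generic projection. Arrange that it meets the surface transversally, at least twice, and that the two strands at each crossing lie on opposite sides. Then the arcs of $(K_1\cup K_2)\cap U$ project to disjoint embedded arcs in $\Sigma$, so they have disjoint bridge disks.

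Tube along the arcs of $K_2\cap U$. This preserves $\Delta(Y)$ by Lemma~\ref{lem:pf}. Now $K_1$ lies in the new handlebody $U$. It is parallel to a curve in $\partial U$, and it crosses the cocore of a new handle exactly once. So $K_1$ is the core of a handle: there is a complete disk system in which it meets $D_g$ once and misses the other disks.

The disks $D_1,\dots,D_{g-1}$ lie over $E$, so they define an alternating matrix over $\BZ[H_E]$ as before. Let $\Delta_E$ be its Pfaffian. Each filling turns $U\setminus\nu(K_1)$ into a handlebody in which these disks extend to a complete system, with the new core dual to the last disk. The class $[K']$ has infinite order by hypothesis, so \eqref{eq:def} applies.
\end{proof}

\subsection{Open books}

An \emph{odd open book} is an open book $\Theta:\tY\setminus L\to S^1$ with $\Theta\iota=\overline\Theta$. The involution preserves the orientations of the pages, and hence of the binding $L$. A \emph{twisted fibration} of $Y$ is a nowhere zero closed 1-form $\theta$ on $\tY$ with integral periods and $\iota^*\theta=-\theta$. We call either structure transverse to a link in $Y$ if its pages or fibers are transverse to the preimage of the link.

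\begin{prop}\label{prop:book}
Let $\Lambda\subset Y$ be a link of orientation-preserving knots. There is an odd open book, transverse to $\Lambda$, whose binding covers a single orientation-preserving knot $K\subset Y\setminus\Lambda$ of infinite order in $H$.
\end{prop}

\begin{proof}
\emph{Step 1: a model.} By Lickorish's theorem \cite{L,AG}, $Y$ is obtained from the twisted $S^2$-bundle $Y_0$ over $S^1$ by Dehn surgery on a link $\Lambda'$ of orientation-preserving knots. We regard $J=\Lambda\cup\Lambda'$ as a link in $Y_0$. Write $\tY_0=S^1\times S^2$ with $S^2\subset\BC\times\BR$ and $\iota(s,z,x)=(-s,\bar z,x)$. Then $\Theta=z/|z|$ is an odd open book whose binding is $S^1\times\{\text{poles}\}$.

\emph{Step 2: braiding.} We use Alexander's trick. Orient the preimage of $J$ so that $\iota$ reverses the orientation. Move $J$ off the binding, and project it along the meridians of the spheres to a diagram on the Klein bottle $\{x=0\}/\iota$. After a small isotopy, each component consists of arcs in pages and at least one horizontal arc, meaning an arc on which $s$ and $x$ are constant. We may assume that the horizontal arcs lie in distinct sphere fibers of $Y_0$ and that each contains at most one crossing.

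If $\arg z$ decreases along a horizontal arc, swing that arc within its sphere across a pole, on the side away from the crossing strand. It becomes two arcs in pages and an arc around the pole on which $\arg z$ increases. These moves do not interfere with one another. Afterwards $\arg z$ is nondecreasing along $J$, and a small perturbation makes $J$ transverse to the pages.

\emph{Step 3: surgery.} Perform the surgery on $\Lambda'$. In each pair of new solid tori in $\tY$, choose one, with coordinates $(s,z)\in S^1\times D^2$. We may assume that $\Theta=s^m(z/|z|)^n$ near its boundary, with $n\geq0$ and $(m,n)\neq(0,0)$. If $n=0$, extend $\Theta$ by the same formula. Otherwise set $\Theta=u/|u|$, where
\[
u=s^m\bigl(z^n-\epsilon\chi(|z|)s^k\bigr),\qquad k\neq-m.
\]
Here $\chi$ is a cutoff function equal to $1$ near $0$, and $\epsilon>0$ is small. (Compare the resolution of rational open books in \cite{BEV}.)

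The function $u$ vanishes transversally along a link, and $\arg u$ has no critical points elsewhere. Indeed, where $\chi=1$ its derivative in $z$ can vanish only at $z=0$, and there its derivative in $\arg s$ is $m+k\ne0$. Where $\chi\neq1$, it is $C^1$-close to $\arg(s^mz^n)$. Extending by symmetry gives an odd open book on $\tY$ transverse to $\Lambda$.

\emph{Step 4: plumbing.} Plumbing a Hopf band along a proper arc $a$ in a page \cite{S} changes an open book only in a small ball around $a$. Take $a$ in the page $\Theta=i$, missing the preimage of $\Lambda$ and with generic endpoints. We can then plumb along $a$ and $\iota a$ at once, keeping the open book odd and transverse to $\Lambda$. The binding changes by oriented band moves. Using arcs between different components, we make $K=L/\iota$ connected. It is the boundary of the compact surface $\overline{\Theta^{-1}(1)}/\iota$, so it is zero in $H_1(Y;\BZ_2)$ and preserves orientation. Write $L=K_1\sqcup\iota K_1$.

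Suppose $\rho[K_1]$ has finite order. The first homology of a page maps onto $H_1(\tY)$, so the page contains a simple closed curve $\gamma$ with $\rho[\gamma]$ of infinite order. Drag $\gamma$ to $K_1$ to make an arc, and plumb along it. This splits $K_1$ into $K'$ and $K''$, with $[K']=\pm[\gamma]$. Now plumb along an arc from $K'$ to $\iota K''$. The binding again covers a single knot, and its class in $H$ is
\[
\rho[K']-\rho[K'']=\pm2\rho[\gamma]-\rho[K_1],
\]
which has infinite order.
\end{proof}

\begin{cor}\label{cor:slopes}
Let $E$ be the exterior of this knot $K$. Then $H_1(\partial E)\to H_E$ is injective, and infinitely many Dehn fillings of $E$ have a twisted fibration transverse to $\Lambda$.
\end{cor}

\begin{proof}
The form $\theta=d\arg\Theta/2\pi$ defines a homomorphism $H_E\to\BZ$ which is nonzero on the meridian. The map $H_E\to H$ kills the meridian and takes a longitude to an element of infinite order. This proves injectivity.

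Choose coordinates $\phi,\psi\in\BR/\BZ$ in the meridian and longitude directions near $K_1$, with $\theta=d\phi$. There is a closed integral 1-form $\beta$ on $\tY$ with $\iota^*\beta=-\beta$ which equals $b\,d\psi$ near $K_1$, for some $b\neq0$. For large $n$, the form $n\theta+\beta$ is nowhere zero over $E$ and is transverse to $\Lambda$. It extends to a twisted fibration of the filling along the kernel of $n\,d\phi+b\,d\psi$. These slopes are distinct.
\end{proof}

\section{4-Manifolds with twisted circle actions}

Here we describe the homology of these manifolds, prove Theorem~\ref{A}, and state the gluing formulas that we need.

\subsection{Homology}\label{sec:hom}

For any twisted action, $\iota$ acts freely on $\tY=\tX/S^1$, since $\iota x=\lambda^2x$ would make $\lambda x$ a fixed point of $\iota$. It preserves the orientation of $\tX$ and reverses the orbits. So $\tY$ is the orientation cover of $Y=\tY/\iota$.

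From now until Section~\ref{sec:fixed}, assume there are no fixed points. Then $Y$ and $\tY$ are closed manifolds, and $\tY$ underlies the orbifold considered in \cite{B2}. We have $H^0(Y;\BR^w)=H^3(Y;\BR)=0$. So the $\iota$-invariant part of the Gysin sequence gives $H^1(X;\BR)\cong H^1(Y;\BR)$ and an exact sequence
\[
0\to H^2(Y;\BR)\xrightarrow{\ \pi^*\ }H^2(X;\BR)\to H^1(Y;\BR^w)\to0 .
\]
The subspace $V=\pi^*H^2(Y;\BR)$ is isotropic and has half the dimension. Hence
\[
V^\perp=V,\qquad b_+(X)=b_-(X)=b_2(Y).
\]
It is spanned by the Poincar\'e duals of the tori lying over orientation-preserving loops. Since $\chi$ and the signature vanish for both $X$ and $\tX$, we also get
\[
b_+(\tX)=b_1(\tX)-1\geq b_1(\tY)-1=2b_+(X).
\]

Assume from now on that $b_+(X)\geq1$. Then Section~\ref{sec:pf} applies to $Y$, and \eqref{eq:known} applies to $\tX$. Write
\[
P_X=\pi^*\Delta(Y)\prod_i(1+t_i+\dots+t_i^{\alpha_i-1}),
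\]
and let $\kappa_1,\dots,\kappa_m$ be the multiplicities of the singular Klein bottles. Each singular torus has two lifts to $\tX$. Each singular Klein bottle is double covered by one torus, whose class is killed by $p_*$. So \eqref{eq:known} and Lemma~\ref{lem:pf} give
\begin{equation}\label{eq:cover}
p_*\SW_{\tX}\doteq\kappa_1\cdots\kappa_m\,P_X^2 .
\end{equation}

\subsection{Restrictions on \Spinc\ structures}

\begin{proof}[Proof of Theorem~\ref{A}]
The moduli space has dimension $c_1(\xi)^2/4$, which is zero when $\xi$ is vertical. If $b_+(X)=1$, then $b_1(X)=2$. By \cite{LL}, the wall crossing number of a vertical structure is then a multiple of $c_1(\xi)\,y_1y_2[X]$, where $y_1,y_2$ is a basis of $H^1(X)$. All three classes come from $Y$, so this number is zero. This proves (2).

For (1), let $\T$ generate the action on $\tX$. Choose a connection form $\eta$ with $\iota^*\eta=-\eta$ and an $\iota$-invariant orbifold metric $g$ on $\tY$. As in \cite{B2}, write the equations using the metric $\eta^2+g$ and the connection $d\oplus\nabla^g$. These data descend to $X$. By \cite[\S4.1]{B2}, every solution of the unperturbed equations on $\tX$ satisfies
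\[
0=\int_{\tX}\bigl(|\nabla_\T\Psi|^2+|D^+\Psi|^2+|i_\T F_A|^2\bigr)+2\pi^2c_1^2,
\]
where $D^+$ is the horizontal part of the Dirac operator.

Suppose $\xi$ is not vertical and its invariant is nonzero. Then $c_1(\xi)^2\geq0$ and $c_1(\xi)\neq0$ in real cohomology. So $c_1(\xi)^+\neq0$, and the unperturbed equations do lie in a chamber when $b_+=1$. They have a solution, and lifting it to $\tX$ gives $i_\T F_A=0$. Thus $c_1(\xi)$ vanishes on every torus lying over a loop. It follows that $c_1(\xi)\in V^\perp=V$, a contradiction.
\end{proof}

Fix a \Spinc\ structure $\xi_0$ and identify $H^2(X)$ with $H_2(X)$. We define
\[
\SW_X=\sum SW_X(\xi_0+h)\,h,
\]
summing over the $h$ for which $\xi_0+h$ is vertical. For an arbitrary closed 4-manifold with $b_+>1$ we use the same notation, and sum over all structures with zero-dimensional moduli space. By Theorem~\ref{A} the two conventions agree where both apply.

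\subsection{Gluing formulas}

Let $W$ be a compact connected oriented 4-manifold with $\partial W=T^3$. For a primitive class $s\in H_1(\partial W)$, let $j_s:W\to W(s)$ be the filling by $T^2\times D^2$ that kills $s$. Let $T_s$ be its core torus. The kernel of $j_{s*}$ on $H_2(W)$ is the image of
\[
s^\perp=\{x\in H_2(\partial W):x\cdot s=0\}.
\]
Let $Z(W)$ be the union of $W$ with the complement $E(1)^\circ$ of a neighborhood of a regular fiber in the rational elliptic surface. It does not depend on the gluing map \cite[\S8.3]{GS}.

Suppose that $H_2(\partial W)\to H_2(W)$ is injective. The same is true for the simply connected manifold $E(1)^\circ$. By Mayer-Vietoris, $H_2(W)$ injects into $H_2(Z(W))$, $b_+(Z(W))\geq3$, and each $[T_s]$ has infinite order.

\begin{thm}[Taubes \cite{T3}]\label{thm:taubes}
Under this hypothesis, $\SW_{Z(W)}\doteq A_W$ for some $A_W\in\BZ[H_2(W)]$, and for every $s$,
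\[
(1-[T_s])\,\SW_{W(s)}\doteq j_{s*}A_W .
\]
If $b_+(W(s))=1$, the left side involves the structures with $c_1\cdot T_s=0$, in the chamber determined by a class that is positive on $T_s$.
\end{thm}

This is \cite[Theorem 2.7]{T3} applied to $W(s)$ and to $Z(W)$, with the relative invariants $1/(1-t)$ for $T^2\times D^2$ and $1$ for $E(1)^\circ$ given in the introduction of that paper. Taubes labels relative invariants by Chern classes, which can be ambiguous in the presence of 2-torsion (see \cite[\S2]{C}). There is no ambiguity here, because the image of $H_2(T^3)$ is torsion free in each manifold involved.

We will apply the theorem when $W(s)$ has a fixed point free twisted action and $T_s$ lies over a loop. If $b_+=1$, then $T_s$ spans $V$. So the structures with $c_1\cdot T_s=0$ are exactly the vertical ones, and the chamber is irrelevant.

\begin{thm}[Morgan-Mrowka-Szab\'o \cite{MMS}]\label{thm:mms}
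Let $M$ be a compact oriented 4-manifold with $\partial M=T^3$ and $b_+(M)>1$, and let $\xi$ be a \Spinc\ structure on $M$. Let $F(s)$ be the sum of $SW_{M(s)}(\xi')$ over all extensions $\xi'$ of $\xi$. With compatible homology orientations, $F$ is the restriction to primitive classes of a linear function on $H_1(\partial M)$.
\end{thm}

We also use two facts from \cite{FS}, both for $b_+>1$. The invariants vanish if there is an embedded sphere of square zero whose class has infinite order. The invariants of a manifold vanish if those of a blowup do.

\section{The fibered case}

In this section we prove Theorem~\ref{B} under a fibering hypothesis.

\begin{prop}\label{prop:fibered}
Suppose $X$ has no singular Klein bottles and $Y$ has a twisted fibration $\theta$ transverse to the singular link. Then $\SW_X\doteq P_X$ for every odd splitting of $Y$.
\end{prop}

We begin with a lemma on square roots.

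\begin{lem}\label{lem:root}
Let $G$ be a finitely generated abelian group, graded by a homomorphism $G\to\BR$. Let $a,b\in\BZ[G]$, where $a$ is $1$ plus terms of positive degree. If $b^2\doteq a^2$, then $b\doteq a$.
\end{lem}

\begin{proof}
Let $b_0$ be the part of $b$ of lowest degree. The ring $\BZ[G]$ has no nilpotents, so $b_0^2$ is the lowest part of $b^2$, and $b_0^2\in\pm G$. Thus $|\chi(b_0)|=1$ for every unitary character $\chi$. By Parseval's identity, the squares of the integer coefficients of $b_0$ sum to $1$, so $b_0\in\pm G$. Dividing by it, we may assume $b_0=1$, and then $b^2=a^2$. The lowest part of $b+a$ is $2$, so $b+a$ is not a zero divisor. Hence $b=a$.
\end{proof}

\subsection{A symplectic form}

Regard $\tY$ as an orbifold. By transversality, $\theta$ is a nowhere zero orbifold form. After dividing by an integer, it defines a fibration over $S^1$ with connected fiber $F$. Since $b_1(\tY)\geq3$, the fiber has positive genus. So $\tX$ fibers over $S^1$ with fiber an aspherical Seifert manifold, and $X$ is aspherical.

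Choose a closed 2-form $\Omega$ on $\tY$ that is positive on the fibers. The involution preserves the orientation of the fibers, so by averaging we may assume $\iota^*\Omega=\Omega$.

Let $\eta$ be a connection form with $\iota^*\eta=-\eta$. The 3-form $d\eta\wedge\theta$ on $\tY$ is $\iota$-invariant, so its integral is zero. Hence $\int_Fd\eta=0$, and fiberwise Hodge theory gives a 1-form $a$ on $\tY$ with $da=d\eta$ on each fiber. Subtract $a$ from $\eta$ and average again. Then $\iota^*\eta=-\eta$ and $d\eta\wedge\theta=0$. So
\[
\omega=\eta\wedge\theta+\Omega
\]
is an $\iota$-invariant symplectic form on $\tX$. It induces the given orientation, after changing the sign of $\theta$ if necessary.

Define a vector field $R$ on $\tY$ by $i_R\Omega=0$ and $\theta(R)=1$. Then $\iota_*R=-R$. An orientation-reversing involution of a circle has a fixed point, so
\begin{equation}\label{eq:disjoint}
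\text{every closed orbit of $R$ is disjoint from its image under $\iota$.}
\end{equation}
Replacing $\Omega$ by $\Omega+d(f\theta)$, with $f\iota=-f$, makes a Hamiltonian perturbation of the flow. By \eqref{eq:disjoint}, the symmetry places no constraint on $f$ near any one closed orbit. The singular circles are closed orbits, and can be perturbed using rotationally symmetric $f$. So the usual transversality argument lets us assume that no iterate of the return map of a closed orbit has eigenvalue $1$.

Lift $R$ horizontally to $\tX$. Define an $\omega$-compatible almost complex structure $J$ by $J\T=R$, and by an $\iota$-invariant $\Omega$-compatible complex structure on $\ker\eta\cap\ker\theta$ pulled back from $\tY$. Both $\omega$ and $J$ descend to $X$. The canonical structure $\xi_\omega$ is vertical, because $T\tX$ is the sum of a trivial complex line bundle and a pullback.

\subsection{Counting tori}

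By Taubes \cite{T2}, $SW(\xi_\omega+h)=\pm Gr(h)$ on both $X$ and $\tX$, with a sign independent of $h$. When $b_+=1$ this holds in the symplectic chamber, for all $h$, because there are no exceptional spheres.

We recall the definition of $Gr(h)$ from \cite{T1}, for a class with $h^2=c_1\cdot h=0$. For a generic almost complex structure, it counts finite sets of disjoint embedded connected holomorphic curves $C_k$, with multiplicities $m_k$, whose total class is $h$. The weight of such a set is a product $\prod r(C_k,m_k)$. For a torus $C$ of square zero, $r(C,m)$ is determined by $m$ and the determinant signs of four operators: the normal Cauchy-Riemann operator $D_C$ and its twists by the nontrivial real line bundles on $C$. These signs do not change under deformations through invertible operators.

\begin{proof}[Proof of Proposition~\ref{prop:fibered}]
Only classes $h$ that are pulled back from the base in real cohomology are relevant, on $X$ by definition and on $\tX$ by \cite[Theorem A]{B2}. For these, $\int_h\Omega=0$. The form $\Omega$ is nonnegative on $J$-complex lines, and vanishes only on the lines spanned by $\T$ and $R$. So a $J$-holomorphic current in such a class is supported on the tori lying over closed orbits of $R$. Only finitely many of these have area below a given bound.

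Let $C$ be one of these tori. The commuting flows of $\T$ and $R$ define a flat symplectic connection $\nabla$ on its normal bundle, and $D_C=\nabla_\T+J\nabla_R$. The first term is skew-adjoint, the second is self-adjoint, and they commute. On every finite unbranched cover of $C$, therefore,
\[
\|D_Cu\|^2=\|\nabla_\T u\|^2+\|\nabla_Ru\|^2 .
\]
An element of the kernel is parallel, and so gives a fixed vector of an iterate of the return map. Hence $D_C$ has no kernel on any such cover. Having index zero, it is invertible there.

It follows that these tori compute $Gr(h)$. To see this, let $J'$ be generic and close to $J$. Each $C$ deforms to a $J'$-holomorphic torus $C'$ with the same weights. By Gromov compactness for currents, every component of a $J'$-holomorphic configuration in the class $h$ lies in a thin neighborhood of some $C$. By adjunction that component is a torus. Since there are no holomorphic spheres, such tori converge to unbranched covers of $C$ as $J'\to J$. Invertibility of $D_C$ on the cover then shows that the component covers $C'$. Being embedded, it equals $C'$.

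Put $g_C(t)=1+\sum_{m\geq1}r(C,m)t^m$. Taking $\xi_\omega$ as the base structure on each manifold, we obtain
\[
\pm\SW_X=\prod_{C\subset X}g_C([C]),\qquad
\pm\SW_{\tX}=\prod_{\widetilde C\subset\tX}g_{\widetilde C}([\widetilde C]),
\]
as series graded by area. By \eqref{eq:disjoint}, each $C$ has two disjoint lifts, and $p$ identifies a neighborhood of each with a neighborhood of $C$. The lifts therefore have the same weights as $C$. With \eqref{eq:cover}, this gives
\[
\SW_X^2\doteq p_*\SW_{\tX}\doteq P_X^2 .
\]
The polynomial $\pm\SW_X$ is $1$ plus terms of positive area, so Lemma~\ref{lem:root} applies.
\end{proof}

\section{Knot exteriors}\label{sec:ext}

We return to an arbitrary fixed point free twisted action with $b_+(X)\geq1$, and fix an odd splitting of $Y$. Let $\Lambda$ be the union of the orientation-preserving singular circles. Choose $K$ as in Proposition~\ref{prop:book}, disjoint from the whole singular link. Let $E$ be its exterior and $W=\pi^{-1}(E)$, so that $\partial W=T^3$.

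By Corollary~\ref{cor:slopes} and duality, the map $H^1(E;\BR)\to H^1(\partial E;\BR)$ is zero. The Gysin sequence gives $H^1(W;\BR)\cong H^1(E;\BR)$, so $H^1(W;\BR)\to H^1(\partial W;\BR)$ is zero as well. By duality again, $H_2(\partial W)\to H_2(W)$ is injective. Thus $A_W$ is defined. Using $\Delta_E$ from Lemma~\ref{lem:fill}, set
\[
B_W=\pi^*\Delta_E\prod_i(1+t_i+\dots+t_i^{\alpha_i-1})\in\BZ[H_2(W)].
\]
Our goal is to compare $A_W$ with $B_W$.

\subsection{No singular Klein bottles}

\begin{prop}\label{prop:ext}
If there are no singular Klein bottles, then $A_W\doteq B_W$.
\end{prop}

\begin{proof}
Let $f\in H_1(\partial W)$ be the class of an orbit. If $s\in H_1(\partial W)$ projects to a primitive class $\bar s\in H_1(\partial E)$, the twisted action extends over $W(s)$ with no new singular orbits. The new orbit space is the filling of $E$ along $\bar s$. Its core has infinite order in twisted homology, so $b_+(W(s))\geq1$. If $\bar s$ is one of the fibered slopes in Corollary~\ref{cor:slopes}, then Theorem~\ref{thm:taubes}, Proposition~\ref{prop:fibered} and Lemma~\ref{lem:fill} give
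\begin{equation}\label{eq:compare}
j_{s*}A_W\doteq(1-[T_s])\,\SW_{W(s)}\doteq(1-[T_s])\,P_{W(s)}\doteq j_{s*}B_W .
\end{equation}

Given finitely many nonzero classes $x\in H_2(\partial W)$, we can choose such an $s$ with $x\cdot s\neq0$ for all of them. Indeed, each $x$ with $x\cdot f=0$ excludes only one slope $\bar s$, and the others are handled by adding a large multiple of $f$ to $s$.

Let $S$ be the union of the supports of $A_W$ and $B_W$. Choose $s$ so that the kernel $s^\perp$ of $j_{s*}$ contains no nonzero element of the form $(a-b)-(a'-b')$ with $a,b,a',b'\in S$. Then $j_{s*}$ is injective on $S$. So \eqref{eq:compare} matches each term $a$ of $A_W$ with a term $b$ of $B_W$, with equal coefficients up to a common sign, and with $j_{s*}(a-b)$ independent of $a$. By the choice of $s$, the difference $a-b$ is itself independent of $a$.
\end{proof}

\subsection{Regluing a Klein bottle}

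By the slice theorem, a singular Klein bottle of multiplicity $\kappa$ has a neighborhood which is the mapping torus of $(z,u)\mapsto(\bar z,\bar u)$ on a fibered solid torus $(D^2\times S^1)/\BZ_\kappa$. Its boundary is
\[
Q=T^2\times[0,1]/(x,1)\sim(-x,0).
\]
For a primitive class $v\in H_1(T^2)$, the involution $-1$ extends over the solid torus with meridian $v$. Let $N_v$ be the mapping torus of this extension, so that $\partial N_v=Q$.

If $f\in H_1(T^2)$ is the class of an orbit, the twisted action extends over every $N_v$. When $v\cdot f\neq0$, the core Klein bottle has multiplicity $|v\cdot f|$ and the underlying orbit space does not depend on $v$. When $v=\pm f$, the core is fixed.

\begin{lem}\label{lem:klein}
Let $Z=Z^\circ\cup N_v$ be a closed oriented 4-manifold with $b_+>1$, and let $Z'=Z^\circ\cup N_{v'}$ with $v'\equiv v\pmod2$. There is a bijection $\xi\mapsto\xi'$ between the \Spinc\ structures with nonzero invariants on $Z$ and on $Z'$. It preserves dimension, and up to an overall sign it satisfies
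\[
SW_Z(\xi+h)=SW_{Z'}(\xi'+h)\qquad\text{for all }h\in H_2(Z^\circ).
\]
\end{lem}

\begin{proof}
The level two subgroup of $SL(2,\BZ)$ acts transitively on the primitive vectors in each class mod $2$, and it is generated by $-1$ and squares of Dehn twists. So we may assume that $v'=v\pm2(v\cdot c)c$ for a primitive class $c$.

Take coordinates $(a,b)\in(\BR/\BZ)^2$ on $T^2$, with $c$ the $a$-circle. The two circles $b=\pm\frac14$ are exchanged by the monodromy and sweep out a single torus $\mathcal T\subset Q$. It bounds the region $|b|\leq\frac14$. The squared twist along $c$ is isotopic, through maps commuting with $-1$, to the product of the twists along these two circles. So $Z'$ is obtained by cutting $Z$ along $Q$ and regluing by a twist supported near $\mathcal T$. In other words, if $M=Z\setminus\nu(\mathcal T)$ and $\mu$ is the meridian of $\mathcal T$, then
\[
Z=M(\mu),\qquad Z'=M(\mu\pm c),
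\]
where $c$ is pushed off $\mathcal T$ within $Q$. In both manifolds the core torus is null-homologous. Hence $b_+(M)=b_+(Z)>1$, and a \Spinc\ structure on $M$ has at most one extension to each.

Now consider $M(c)$. In a fiber of $Q$, take the annulus $|b|\leq\frac14-\epsilon$. Its two boundary circles are copies of $c$ on $\partial M$. The monodromy exchanges them and preserves the orientation of the annulus, so the oriented boundary of the annulus is $\pm2c$. Capping it with two meridian disks gives an embedded sphere in $M(c)$. This sphere has square zero, since it can be moved to a nearby fiber, and it has intersection number $\pm2$ with the core torus. So all invariants of $M(c)$ vanish.

By Theorem~\ref{thm:mms}, $F(\mu\pm c)=F(\mu)$ for every structure on $M$. The required bijection matches structures with the same restriction to $M$. It preserves $c_1^2$, and hence the dimension, and it is compatible with the action of $H_2(Z^\circ)$.
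\end{proof}

\begin{prop}\label{prop:klein}
If all singular Klein bottles have odd multiplicity, then $A_W\doteq B_W$. Otherwise $A_W=0$.
\end{prop}

\begin{proof}
Let $W^\circ$ be the complement in $W$ of the neighborhoods of the singular Klein bottles. We have $H_2(N_v)=0$, and $H_2(Q)$ is generated by the fiber $T^2$. So for any choice of fillings $N_v$, the image $G$ of $H_2(W^\circ)$ in the filled manifold is the quotient of $H_2(W^\circ)$ by these fibers. In particular $G$ is independent of the fillings, and so is the injectivity of $H_2(\partial W)$. Moreover $B_W$ lies in $\BZ[G]$, since every class in $H_E$ is represented by loops missing the singular link.

If $v\cdot f$ is odd, then $v$ is congruent mod $2$ to a primitive $v'$ with $v'\cdot f=1$. So if all multiplicities are odd, we can reglue to obtain a manifold $W^*$ over $E$ with the same singular tori and no singular Klein bottles. Proposition~\ref{prop:ext} gives $A_{W^*}\doteq B_{W^*}=B_W\in\BZ[G]$. Applying Lemma~\ref{lem:klein} to $Z(W^*)$, once for each Klein bottle, gives $A_W\doteq B_W$.

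If some $v\cdot f$ is even, then $v\equiv f\pmod 2$. Replace that $N_v$ by $N_f$ to obtain $W^*$. The orbit space now has a boundary component of fixed points. Take a parallel copy of $K$ in $E$, drag it to this boundary, and open it into an arc. The preimage of the arc is an embedded sphere of square zero. It is homologous to a torus in $\partial W$ lying over a longitude of $K$, so it has infinite order in $H_2(Z(W^*))$. Hence the invariants of $Z(W^*)$ vanish. By Lemma~\ref{lem:klein}, so do those of $Z(W)$.
\end{proof}

\section{Results}

We can now finish the proof of the main theorem, draw two corollaries, and treat actions with fixed points.

\subsection{The fixed point free case}

\begin{proof}[Proof of Theorem~\ref{B}]
With the notation of Section~\ref{sec:ext}, $X$ is a filling $j:W\to X$ with core torus $T=\pi^{-1}(K)$. Theorem~\ref{thm:taubes} and Lemma~\ref{lem:fill} give
\[
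(1-[T])\,\SW_X\doteq j_*A_W,\qquad(1-[T])\,P_X\doteq j_*B_W .
\]
Since $[T]$ has infinite order, $1-[T]$ is not a zero divisor. Both assertions now follow from Proposition~\ref{prop:klein}.
\end{proof}

\begin{cor}\label{cor:inv}
Let $Y$ be a closed connected non-orientable 3-manifold with $b_2(Y)>0$. Up to $\doteq$, the Pfaffian $\Delta(Y)$ is a topological invariant. For every circle bundle $\pi:X\to Y$ with oriented total space, $\pi^*$ is injective on $H^2(Y;\BZ)$ and $\SW_X\doteq\pi^*\Delta(Y)$. In particular, the nonzero invariants of vertical structures do not depend on the Euler class.
\end{cor}

\begin{proof}
Such bundles exist, for example the unit circle bundle of $\BR\oplus\det TY$, and each carries a twisted action. The Gysin sequence shows that $\pi^*$ is injective, because $H^0(Y;\BZ^w)=0$. Theorem~\ref{B} holds for every odd splitting, so their Pfaffians all agree up to $\doteq$.
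\end{proof}

Combining Theorem~\ref{B} with \eqref{eq:cover} gives the relation with the double cover.

\begin{cor}\label{cor:square}
If the multiplicities $\kappa_1,\dots,\kappa_m$ of the singular Klein bottles are all odd, then $p_*\SW_{\tX}\doteq\kappa_1\cdots\kappa_m\,\SW_X^2$.
\end{cor}

\subsection{Actions with fixed points}\label{sec:fixed}

As in \cite{B3}, we look for an essential sphere. We first simplify the fixed set by blowing up.

\begin{proof}[Proof of Theorem~\ref{C}]
At an isolated fixed point of $\tX$, the action has coprime weights $(a,b)$ in complex coordinates compatible with the orientation. Call the point positive if $ab>0$ and negative otherwise. The involution preserves this sign. If there is no fixed surface, the localization formula \cite{AB} gives $\sum1/(ab)=0$, so there is a positive point.

Blow up a positive point and its image under $\iota$. If $a=b$, the exceptional spheres are fixed. Otherwise the point is replaced by two points with weights $(a,b-a)$ and $(a-b,b)$. Exactly one of these is positive, and it has a smaller value of $|a|+|b|$. After finitely many blowups, then, there is a fixed surface and every isolated fixed point is negative. It suffices to prove the theorem for this manifold, which we again call $X$.

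Let $n$ be the number of isolated fixed points in $X$. The orbit space $Y$ is a compact 3-manifold whose boundary is the union of the fixed surfaces \cite{F}. The fixed point formulas for the Euler characteristic and the signature \cite{AH}, applied to $\tX$ and divided by two, give
\[
\chi(X)=n+\chi(\partial Y)=n+2\chi(Y),\qquad\sigma(X)=-n .
\]
The fixed set $\mathcal F\subset\tX$ is nonempty, so $H^0(\tY,\mathcal F)=0$. The Smith-Gysin sequence then shows that $\pi^*$ is an isomorphism on $H^1(Y;\BR)$ and is injective on $H^2(Y;\BR)$. From $\chi+\sigma=2-2b_1+2b_+$ we get
\[
b_+(X)=\chi(Y)-1+b_1(Y)=b_2(Y).
\]
Thus $H_1(Y,\partial Y;\BR^w)\cong H^2(Y;\BR)$ is nonzero. It is spanned by embedded arcs that end on $\partial Y$ and otherwise meet only free orbits. Choose an arc whose class is nonzero. Its preimage in $X$ is an embedded sphere of square zero, Poincar\'e dual to the pullback of that class. Since $\pi^*$ is injective, the sphere has infinite order, and the invariants vanish.
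\end{proof}

\section{Examples}

\begin{example}\label{ex:prod}
Let $N_h$ be the connected sum of $h\geq3$ projective planes, and let $Y=S^1\times N_h$. Then $b_2(Y)=h-1$, and $\tY=S^1\times\Sigma_{h-1}$ has torsion $(1-s)^{2h-4}$, where $s$ is the class of the circle factor. The class $t=\rho(s)$ has order two, and $H\cong\BZ^{h-1}\oplus\langle t\rangle$. Evaluating $\Delta^2\doteq(1-t)^{2h-4}$ at $t=\pm1$ gives
\[
\Delta(Y)\doteq2^{h-3}(1-t).
\]
So the oriented total space of any circle bundle over $Y$ has exactly two \Spinc\ structures with nonzero invariants. Their invariants are $2^{h-3}$ and $-2^{h-3}$. The two structures have the same Chern class, so a formula that sums over torsion would give zero.
\end{example}

\begin{example}
In the preceding example, choose any orientation-reversing knot in $Y$. Reglue the neighborhood of the Klein bottle above it so that it has multiplicity $\kappa$. For odd $\kappa$ the invariants do not change, and for even $\kappa$ they all vanish. On the other hand, \eqref{eq:cover} gives $p_*\SW_{\tX}\doteq\kappa\,(1-t)^{2h-4}$, which is nonzero for every $\kappa$. So the hypothesis in Corollary~\ref{cor:square} is necessary.
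\end{example}

\begin{example}\label{ex:hyp}
Let $Y$ be a closed non-orientable hyperbolic 3-manifold with $b_2(Y)>0$, and let $X$ be the oriented total space of a circle bundle over it. Then $X$ is aspherical. A central element of $\pi_1(X)$ is a power of the fiber, since $\pi_1(Y)$ has trivial center. An orientation-reversing loop conjugates the fiber to its inverse, so the center of $\pi_1(X)$ is trivial. By \cite{CR}, $X$ has no nontrivial circle action. Formula \eqref{eq:known} therefore does not apply to $X$, while Corollary~\ref{cor:inv} computes its polynomial from a Heegaard diagram.
\end{example}

\section{Final remarks}

Like the unrefined torsion, $\Delta(Y)$ is defined only up to sign and translation, and Theorem~\ref{B} has the same indeterminacy. The overall sign of $\SW_X$ depends on a homology orientation in any case. Since the basic classes are symmetric about the origin, the translation is determined up to a torsion class. We have not identified that torsion class. Doing so in terms of the Heegaard diagram would call for a version of Turaev's Euler structures \cite{Tu2} for odd splittings.

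When $b_+=1$ and there are no fixed points, Theorems~\ref{A} and~\ref{B} give each invariant in one chamber, and the formula of \cite{LL} gives it in the other.

Finally, the Pfaffian in \eqref{eq:def} is a signed count of matchings of the Heegaard curves by their intersection points in $\Sigma/\iota$. The corresponding determinant counts the generators of a Heegaard Floer complex. It would be interesting to know whether these matchings generate a Floer theory for non-orientable 3-manifolds.

\end{document}
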